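\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Representation stability for polynomial Hurwitz spaces]{Representation stability for the cohomology of polynomial Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

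\begin{abstract}
A complex polynomial of degree $n+1$ with distinct critical values determines two configurations of $n$ points, namely its critical points and its critical values. This gives a map from the ordered Hurwitz space of such polynomials to a product of two ordered configuration spaces. We prove that the map is an isomorphism on integral cohomology in degree $i$ whenever $n\geq 3i+1$. It follows that the rational cohomology is representation stable, and for $i\geq2$ stability begins exactly at $n=3i+2$. The product theorem holds in every genus, with a stratum of meromorphic differentials as the first factor. The proof combines the Leray spectral sequence of an arrangement with a Lefschetz theorem for its layers.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the variety $X_n$ of monic complex polynomials of degree $n+1$ which have $n$ distinct critical values, taken together with an ordering of their critical points. It is the ordered Hurwitz space of simply branched covers of the line that are totally ramified at infinity. The symmetric group $S_n$ acts freely on $X_n$, and we wish to determine the resulting representations $H^i(X_n)$ when $n$ is large.

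Most stability theorems for Hurwitz spaces fix a finite group and let the number of branch points grow. This is the setting of Ellenberg, Venkatesh, and Westerland \cite{evw} and of Landesman and Levy \cite{ll}, and, for ordered branch points, of Himes, Miller, and Wilson \cite{hmw}. For $X_n$, the monodromy group $S_{n+1}$ grows along with the number of branch points, and there is no evident algebraic map which forgets a branch point. The quotient $X_n/S_n$ is, up to a factor of $\C$, the complement of the bifurcation diagram of the singularity A$_n$. Arnol'd \cite{arnoldproblems} asked for the stable cohomology of such complements, and these quotients were studied by Nekrasov \cite{nekrasov} and Banerjee \cite{banerjee}. Rationally, they see only the invariant part of $H^i(X_n)$. To our knowledge, it has remained open whether $H^i(X_n;\Q)$ is representation stable in the sense of Church and Farb \cite{cf}. We show that it is, and we compute it.

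The computation says that critical points and critical values are cohomologically independent. Write $F_n$ for the space of $n$ distinct ordered points in $\C$. By Corollary \ref{cor:poly}, the map
\[ X_n\longrightarrow F_n\times F_n,\qquad f\longmapsto(\text{critical points},\ \text{critical values}) \]
is an isomorphism on $H^i(-;\Z)$ for $n\geq 3i+1$. From this we deduce representation stability, with its exact onset, in Theorem \ref{thm:repstable}. Corollary \ref{cor:poly} is a special case of Theorem \ref{thm:product}, which treats functions with one pole on curves of any genus, with critical points of any multiplicities. There the first factor $F_n$ is replaced by a stratum of meromorphic differentials.

The conditions that two critical values agree define an arrangement of hypersurfaces, whose layers are indexed by set partitions. We use the Leray spectral sequence of this arrangement in the form given by Totaro \cite{totaro}. Splitting its second page over the layers is the technique by which Church \cite{church} proved representation stability for configuration spaces, and Bibby \cite{bibby} did so for arrangements associated to root systems. In those cases a layer is a power of the underlying space. Here it is itself a Hurwitz space, and the main work is Theorem \ref{thm:layers}, which shows that in a range of degrees every layer has the cohomology of the stratum. Its proof uses the perverse sheaf argument for the weak Lefschetz theorem \cite{bbd}, together with a classical regluing of Riemann surfaces.

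Two questions are left open. We do not know the optimal range in Theorem \ref{thm:product}. Also, in positive genus we reduce the cohomology of the Hurwitz space to that of the stratum, but we do not compute the latter; see Tosteson \cite{tosteson} for the stable homology of strata of holomorphic differentials.

\section{Hurwitz spaces}

\subsection{Polynomials}\label{sec:poly}

A point of $X_n$ is a tuple $(f,x_1,\dots,x_n)$, where $f$ is monic with
\[ f'(t)=(n+1)(t-x_1)\cdots(t-x_n) \]
and the values $v_j=f(x_j)$ are distinct. Since $f$ is determined by the $x_j$ and its constant term, $X_n$ is the complement of a hypersurface in $\C^{n+1}$. The group $S_n$ permutes the $x_j$, and the map $(x,v):X_n\to F_n\times F_n$ is equivariant for the diagonal action.

On the polynomials with no $t^n$ term, $v$ is a covering of $F_n$ of degree $(n+1)^{n-1}$, by the theorem of Lyashko and Looijenga \cite{looijenga}. So $X_n$ is aspherical, and its fundamental group is a subgroup of that index in the pure braid group.

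\begin{example}\label{ex:small}
For $n=3$, integrating $f'$ gives
\[ v_1-v_2=-\tfrac13(x_1-x_2)^3(x_1+x_2-2x_3). \]
Thus $X_3$ is the product of $\C^2$ with the complement of the reflection arrangement of type G$_2$. Its Betti numbers are $1,6,5$, while those of $F_3\times F_3$ begin $1,6,13$.
\end{example}

\subsection{Functions with one pole}

Fix a genus $g\geq0$ and nonnegative integers $k_1,\dots,k_n$. Set
\[ d=k_1+\dots+k_n-2g+1,\qquad s=\#\{j\mid k_j=1\}. \]
We assume throughout that $s>3g$.

A \textit{framed curve} is a compact connected Riemann surface $C$ of genus $g$, with a point $\infty\in C$ and a nonzero tangent vector $\xi$ at $\infty$. For $I\subseteq[n]=\{1,\dots,n\}$, let $\cM_I$ be the moduli space of framed curves with distinct marked points $x_j\in C\setminus\infty$ for $j\in I$. We require $I\neq\emptyset$ if $g=0$. These objects have no automorphisms, and $\cM_I$ is a smooth connected variety carrying a universal curve. We will work with three varieties.
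\begin{itemize}
\item The \textit{stratum} $\cS\subseteq\cM_{[n]}$ is the locus where $C$ has a meromorphic $1$-form $\omega$ with divisor $\sum_j k_jx_j-(d+1)\infty$. This form is unique up to a scalar.
\item The space $\cY$ consists of a point of $\cS$ and a meromorphic function $f$ such that $df$ is a multiple of $\omega$. We normalize $f=z^{-d}+O(z^{1-d})$, where $z$ is a local coordinate at $\infty$ with $dz(\xi)=1$. The values $v_j=f(x_j)$ define a map $v:\cY\to\C^n$.
\item The \textit{ordered Hurwitz space} is $\cH=v^{-1}(F_n)$.
\end{itemize}
Recording the point of $\cS$ and the values $v_j$ gives a map
\[ \Psi:\cH\longrightarrow \cS\times F_n. \]

When $g=0$, a framed curve is the sphere with an affine coordinate, defined up to translation. So $\cS=F_n/\C$, and $\cY$ consists of monic polynomials modulo translation of the variable. If moreover every $k_j=1$, then $\cH=X_n/\C$ and $\Psi$ is induced by $(x,v)$.

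\subsection{Layers}\label{sec:layers}

For a set partition $\pi$ of $[n]$, let $\Delta_\pi\subseteq\C^n$ be the subspace on which coordinates in the same block agree. Its codimension is the \textit{rank} $\rk\pi$, which is $n$ minus the number of blocks. We call $\cY_\pi=v^{-1}(\Delta_\pi)$ the \textit{layer} indexed by $\pi$, without requiring it to be connected or nonempty. Let $\cS_\pi$ be its image in $\cS$. A point of $\cS_\pi$ determines $f$ up to an additive constant, so
\begin{equation}\label{eq:const}
\cY_\pi\cong\cS_\pi\times\C .
\end{equation}

The layers are cut out by periods. Suppose that $I$ contains every block of $\pi$ with more than one element, and let
\[ \Gamma_\pi\subseteq H_1\bigl(C\setminus\infty,\{x_j\}_{j\in I};\Z\bigr) \]
consist of the classes whose boundary has coefficient sum zero on each block. This group is free of rank $2g+\rk\pi$. The form $\omega$ is exact if and only if its absolute periods vanish, and in that case its integral from $x_j$ to $x_l$ is proportional to $v_l-v_j$. Therefore
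\begin{equation}\label{eq:periods}
\cS_\pi=\Bigl\{\textstyle\int_\delta\omega=0\ \text{ for all }\delta\in\Gamma_\pi\Bigr\}\subseteq\cS .
\end{equation}

\section{Topological description of layers}

In this section we compare the cohomology of $\cS_\pi$ with that of $\cS$. Once the curve and the points in $I$ are fixed, the equations \eqref{eq:periods} are linear in $\omega$. We first prove a Lefschetz lemma for families of linear sections. We then verify its transversality hypothesis, which holds because the curve and the marked points are allowed to move.

\subsection{A Lefschetz lemma}

Let $\Bbbk$ be a field. We use the middle perverse t-structure on algebraically constructible complexes of $\Bbbk$-vector spaces, through the following facts \cite[\S\S2.2, 4.1]{bbd}.
\begin{enumerate}
\item[(P1)] If $\jmath$ is a Zariski open embedding of a smooth $m$-dimensional variety and $\cL$ is a local system of finite rank, then $R\jmath_*\cL[m]\in\pD^{\geq0}$.
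\item[(P2)] Restriction to the zero set of a regular function takes $\pD^{\geq0}$ into $\pD^{\geq-1}$.
\item[(P3)] If $A$ is affine and $K\in\pD^{\geq0}(A)$, then $H^p_c(A;K)=0$ for $p<0$.
\end{enumerate}

Let $B$ be a smooth connected variety, and let $E$ be the complement of the zero section in an algebraic vector bundle of rank $\rho+1$ over $B$. For a $\C^\times$-stable subset $Z\subseteq E$, write $\PP Z=Z/\C^\times$. Let $U\subseteq E$ be Zariski open and $\C^\times$-stable. Let $W\subseteq E$ be a closed subset which meets each fiber in the common zeros of $c$ linear forms.

We say that $W$ is \textit{transverse} to $(E,U)$ if each $w\in W$ has open neighborhoods $N$ in $E$ and $N_0$ in $W$, and a homeomorphism $h:N_0\times D\to N$ with $D$ a ball about $0$ in $\C^c$, such that
\[ h(w',0)=w',\qquad h^{-1}(W)=N_0\times\{0\},\qquad h^{-1}(U)=(N_0\cap U)\times D. \]

\begin{lemma}\label{lem:lefschetz}
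Suppose that $W$ is transverse to $(E,U)$, and let $\cL$ be a local system of finite rank over $\Bbbk$ on $\PP U$. Then
\[ H^p(\PP U;\cL)\longrightarrow H^p(\PP U\cap\PP W;\cL) \]
is an isomorphism for $p<\rho-c$ and is injective for $p=\rho-c$.
\end{lemma}

\begin{proof}
Let $\jmath:\PP U\to\PP E$ and $\jmath':\PP U\cap\PP W\to\PP W$ be the inclusions, and put $G=R\jmath_*\cL$. We first check that the base change map
\[ G|_{\PP W}\longrightarrow R\jmath'_*(\cL|_{\PP U\cap\PP W}) \]
is an isomorphism. This may be checked after pulling back along the locally trivial fibration $E\to\PP E$. A point $w\in W$ has a basis of neighborhoods $h(N_1\times D_1)$ with $D_1$ a ball, and the map on stalks is the limit of the restrictions
\[ H^*\bigl((N_1\cap U)\times D_1;\cL\bigr)\longrightarrow H^*(N_1\cap U;\cL). \]
These are isomorphisms by homotopy invariance. So the map in the statement is $H^p(\PP E;G)\to H^p(\PP W;G)$. Writing $u$ for the inclusion of $\PP E\setminus\PP W$, it suffices to prove that
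\begin{equation}\label{eq:vanish}
H^p(\PP E;u_!u^*G)=0\qquad\text{for }p\leq\rho-c.
\end{equation}

Fix $b\in B$, and let $P_b$ be the fiber of $\PP E$ over $b$. By (P1), we have $G[\dim B+\rho]\in\pD^{\geq0}$. The fiber $P_b$ is cut out, in a Zariski neighborhood, by $\dim B$ regular functions. Hence (P2) gives $G|_{P_b}[\rho]\in\pD^{\geq0}$.

The set $P_b\setminus\PP W$ is the union of $c$ open sets, on each of which one of the linear forms is nonzero. These sets and their intersections are affine. By (P3), their compactly supported cohomology with coefficients in $G$ vanishes in degrees below $\rho$. In the Mayer--Vietoris spectral sequence for compact supports, an intersection of $a\leq c$ of the sets contributes with its degree lowered by $a-1$. Therefore
\[ H^p_c(P_b\setminus\PP W;G)=0\qquad\text{for }p\leq\rho-c. \]
By proper base change, these groups are the stalks of the higher direct images of $u_!u^*G$ under $\PP E\to B$. The Leray spectral sequence of this projection gives \eqref{eq:vanish}.
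\end{proof}

\subsection{Varying periods}\label{sec:vary}

Fix a partition $\pi$. Choose $I\subseteq[n]$ which contains every $j$ with $k_j\neq1$ and every block of $\pi$ with more than one element, and which is nonempty if $g=0$. Put $r=n-|I|$, and assume that $r\geq2g-1$.

The line bundle $K_C\bigl((d+1)\infty-\sum_{j\in I}k_jx_j\bigr)$ has degree $r$. By Riemann--Roch, its spaces of sections form a vector bundle of rank $r-g+1$ over $\cM_I$. Let $E$ be the complement of the zero section, and regard its points as marked framed curves with a nonzero meromorphic $1$-form. We define two subsets.
\begin{itemize}
\item $U\subseteq E$ is the set of forms with a pole of order exactly $d+1$ at $\infty$, with order exactly $k_j$ at $x_j$ for $j\in I$, and with all other zeros simple.
\item $W\subseteq E$ is the set of forms whose periods over $\Gamma_\pi$ vanish.
\end{itemize}
Then $U$ is Zariski open, and $W$ is cut out in each fiber by $c=2g+\rk\pi$ linear forms. A point of $\cS$ is a point of $\PP U$ together with an ordering of the $r$ unmarked zeros. So we have a finite covering
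\begin{equation}\label{eq:cover}
\phi:\cS\longrightarrow\PP U,\qquad\text{with}\quad \phi^{-1}(\PP W)=\cS_\pi
\end{equation}
by \eqref{eq:periods}. In particular, $\cS$ is smooth.

The next lemma is the variation that underlies period coordinates. It applies at every point of $E$, including those where zeros have collided with each other, with the marked points, or with the pole.

\begin{lemma}\label{lem:reglue}
Let $e\in E$ have curve $C$ and form $\omega$. Let $\gamma\subset C$ be an oriented smooth simple closed curve which misses $\infty$, the marked points, and the zeros of $\omega$. Then there are a neighborhood $N$ of $e$, a disk $D$ about $0$ in $\C$, and a holomorphic map $T_\gamma:N\times D\to E$ with the following properties.
\begin{enumerate}
\item We have $T_\gamma(e',0)=e'$, and $T_\gamma(e',\tau)\in U$ if and only if $e'\in U$.
\item Let $\delta$ be a path missing $\infty$, which is closed or has its ends at marked points or zeros. In passing from $e'$ to $T_\gamma(e',\tau)$, the integral over $\delta$ changes by $\tau\langle\delta,\gamma\rangle$, where $\langle\,,\rangle$ is the intersection number.
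\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ small enough that $\gamma$ extends to a family of curves in the universal curve over $N$, with a family of annular neighborhoods containing no zeros, poles, or marked points. On such an annulus in the curve $C'$ of $e'$, the holomorphic vector field dual to the form $\omega'$ has a flow $\theta_\tau$, defined near $\gamma$ for small $\tau\in\C$. In a chart given by a primitive of $\omega'$, the map $\theta_\tau$ is translation by $\tau$. So it preserves $\omega'$ and depends holomorphically on $(e',\tau)$.

Cut $C'$ along $\gamma$, extend each of the two sides slightly past $\gamma$, and identify the two resulting collars by $\theta_\tau$ in place of the identity. After shrinking $N$ and $D$, this gives a holomorphic family of compact Riemann surfaces over $N\times D$. The form $\omega'$ descends to it, with no zeros or poles on the collar. Everything outside the annulus is unchanged, including $\xi$, the marked points, and all zeros and poles with their orders. Let $T_\gamma$ be the classifying map of this family. Then (1) holds.

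At each crossing with $\gamma$, the path $\delta$ is reconnected by a segment of the flow, over which $\omega'$ has integral $\pm\tau$ according to the sign of the crossing. Replacing $\tau$ by $-\tau$ if necessary, we get (2).
\end{proof}

\begin{proposition}\label{prop:transverse}
The set $W$ is a complex submanifold of $E$, and it is transverse to $(E,U)$.
\end{proposition}

\begin{proof}
Fix $w\in W$ with curve $C$. Near $w$ we may trivialize the local system $\Gamma_\pi$. Integration then gives a holomorphic map $\Per$ with values in $\Hom(\Gamma_\pi,\C)\cong\C^c$, whose zero set is $W$.

Consider $2g$ simple closed curves which form a basis of $H_1(C)$, together with a small circle around each marked point. Choose all of them to miss $\infty$, the marked points, and the zeros of the form. A class in $\Gamma_\pi$ which has intersection number zero with the circles has no boundary. If it also has intersection number zero with the other curves, then it is zero. So we can select $\gamma_1,\dots,\gamma_c$ among these curves for which the functionals $\langle-,\gamma_a\rangle$ form a basis of $\Hom(\Gamma_\pi,\C)$.

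For $e$ near $w$ and $\tau\in\C^c$ near $0$, let $h(e,\tau)$ be the result of applying $T_{\gamma_1}(-,\tau_1),\dots,T_{\gamma_c}(-,\tau_c)$ to $e$ in turn. By Lemma \ref{lem:reglue},
\[ \Per h(e,\tau)=\Per e+\sum_a\tau_a\langle-,\gamma_a\rangle . \]
Hence $\Per$ is a submersion at $w$, and $W$ is a submanifold of codimension $c$. The same formula shows that the restriction of $h$ to $W\times\C^c$ has invertible differential at $(w,0)$. It is therefore a homeomorphism from some $N_0\times D$ onto a neighborhood of $w$. For $w'\in N_0$, the point $h(w',\tau)$ lies in $W$ exactly when $\tau=0$, and it lies in $U$ exactly when $w'$ does.
\end{proof}

\begin{corollary}\label{cor:submersion}
The space $\cY$ is a complex manifold, and $v:\cY\to\C^n$ is a submersion.
\end{corollary}

\begin{proof}
Take $\pi$ to be the partition into singletons, and take $I$ as small as possible. Then $r\geq2g-1$, since $r=s>3g$ if $g>0$. Now $\cY=\cY_\pi$ is a manifold by Proposition \ref{prop:transverse}, \eqref{eq:cover}, and \eqref{eq:const}.

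Given a point of $\cY$, apply Lemma \ref{lem:reglue} to $df$ and a small circle around $x_j$. The absolute periods remain zero, and the primitive may be kept unchanged outside the circle. We obtain a holomorphic arc in $\cY$ along which $v_j$ changes by $\pm\tau$ while the other values are constant. So the differential of $v$ is surjective.
\end{proof}

\subsection{Layers and the stratum}

Before stating the theorem of this section, we look at a layer which can be described by hand.

\begin{example}\label{ex:layer}
Take $g=0$ and $n=s=4$, and let $\pi$ have $\{1,2\}$ as its only nonsingleton block. Splitting off a factor of $\C^\times$, we may assume $x_1=-1$ and $x_2=1$. The equation of $\cS_\pi$ is
\[ \int_{-1}^1(t^2-1)(t-x_3)(t-x_4)\,dt=0,\qquad\text{that is,}\qquad x_3x_4=-\tfrac15 . \]
The four points are finite and distinct when $x_3\notin\{0,\infty,\pm1,\pm\frac15,\pm\sqrt{-1/5}\}$. Thus $\cS_\pi$ is connected and has first Betti number $8$, while $\cS$ has first Betti number $6$. The range in the next theorem is therefore exact for this layer.
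\end{example}

\begin{theorem}\label{thm:layers}
Let $\pi$ be a partition of $[n]$ of rank $q$. Then the restriction
\[ H^p(\cS;\Z)\longrightarrow H^p(\cS_\pi;\Z) \]
is an isomorphism if $p+3q<s-3g$, and is injective if $p+3q=s-3g$.
\end{theorem}

\begin{proof}
If $g=q=0$, then $\cS_\pi=\cS$. Otherwise, let $I$ consist of the $j$ with $k_j\neq1$ together with the nonsingleton blocks of $\pi$. These blocks have at most $2q$ elements in total, so $r\geq s-2q$. We may assume that $3q\leq s-3g$. Then $r\geq3g$, and Section \ref{sec:vary} applies, with $\rho=r-g$ and $c=2g+q$. Note that
\[ \rho-c=r-3g-q\geq s-3g-3q. \]

For any field $\Bbbk$, apply Lemma \ref{lem:lefschetz} to the local system $\cL=\phi_*\Bbbk$; its hypothesis holds by Proposition \ref{prop:transverse}. By \eqref{eq:cover}, the conclusion is that
\[ H^p(\cS,\cS_\pi;\Bbbk)=0\qquad\text{for }p\leq s-3g-3q. \]
The integral homology of the pair is finitely generated, because $\cS$ is a variety and $\cS_\pi$ is homotopy equivalent to the variety $\cY_\pi$. So the same vanishing holds over $\Z$, by the universal coefficient theorem.
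\end{proof}

\section{Representation stability}

We now assemble the layers to prove the product theorem, and then specialize to polynomials. We begin with the facts about $F_n$ and about symmetric groups that we need.

\subsection{$S_n$-representation stability}\label{sec:background}

Given a partition $\lambda$ and $n\geq|\lambda|+\lambda_1$, let $V(\lambda)_n$ be the irreducible rational representation of $S_n$ with diagram $(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. Following \cite{cf}, a sequence of $S_n$-representations $V_n$ with equivariant maps $V_n\to V_{n+1}$ is \textit{uniformly representation stable} for $n\geq n_0$ if, for all such $n$, the map is injective, its image generates $V_{n+1}$ under $S_{n+1}$, and the multiplicity of each $V(\lambda)_n$ in $V_n$ is independent of $n$.

By Arnol'd \cite{arnold}, the ring $H^*(F_n;\Z)$ is the exterior algebra on the classes $\alpha_{jl}=\alpha_{lj}$ of $\frac{1}{2\pi\sqrt{-1}}\,d\log(x_j-x_l)$, modulo the relations
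\begin{equation}\label{eq:arnold}
\alpha_{jl}\alpha_{lm}+\alpha_{lm}\alpha_{mj}+\alpha_{mj}\alpha_{jl}=0 .
\end{equation}
It is free abelian, with Poincar\'e polynomial $\prod_{j=1}^{n-1}(1+jt)$. The character of $H^a(F_n;\Q)$ is given for all $n$ by one character polynomial of degree at most $2a$ \cite{cef}. We will also use the following two results.

\begin{theorem}[Hersh--Reiner \cite{hr}]\label{thm:hr}
For $a\geq1$, the multiplicities of the $V(\lambda)_n$ in $H^a(F_n;\Q)$ are independent of $n$ for $n\geq3a+1$.
\end{theorem}

\begin{theorem}[Briand--Orellana--Rosas \cite{bor}]\label{thm:bor}
The multiplicities of the $V(\lambda)_n$ in $V(\mu)_n\otimes V(\nu)_n$ are independent of $n$ for $n\geq|\mu|+\mu_1+|\nu|+\nu_1$.
\end{theorem}

\subsection{Hurwitz spaces as products}

Let $\jmath:F_n\to\C^n$ be the inclusion. Its higher direct images decompose as
\begin{equation}\label{eq:sheaves}
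R^q\jmath_*\Z\cong\bigoplus_{\rk\pi=q}\Z_{\Delta_\pi}\otimes A_\pi ,
\end{equation}
where $A_\pi$ is a free abelian group, namely the top cohomology of the product of the configuration spaces of the blocks of $\pi$ \cite{totaro}.

\begin{theorem}\label{thm:product}
The map $\Psi:\cH\to\cS\times F_n$ induces an isomorphism on $H^i(-;\Z)$ if $3i<s-3g$, and an injection if $3i=s-3g$.
\end{theorem}

\begin{proof}
Let $E_*$ be the Leray spectral sequence of $\cS\times F_n\subseteq\cS\times\C^n$, and let $E'_*$ be that of $\cH\subseteq\cY$. The map $\cY\to\cS\times\C^n$ extends $\Psi$, so it induces a morphism $E_*\to E'_*$ which abuts to $\Psi^*$.

Both inclusions are pulled back from $\jmath$ along submersions to $\C^n$, by Corollary \ref{cor:submersion}. Hence their higher direct images are the pullbacks of \eqref{eq:sheaves}, and the map on second pages is the sum of the natural maps
\[ E_2^{pq}=\bigoplus_{\rk\pi=q}H^p(\cS\times\Delta_\pi)\otimes A_\pi\longrightarrow\bigoplus_{\rk\pi=q}H^p(\cY_\pi)\otimes A_\pi=E_2'^{\,pq}. \]
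The space $\Delta_\pi$ is contractible, so by \eqref{eq:const} these are the restrictions of Theorem \ref{thm:layers}, tensored with $A_\pi$. Since $p+3q\leq3(p+q)$, the map on second pages is an isomorphism in total degree $i$ if $3i<s-3g$, and is injective if $3i=s-3g$.

The sequence $E_*$ degenerates. Indeed, $E_2^{pq}=H^p(\cS)\otimes H^q(F_n)$ is spanned by products of two kinds of permanent cycles: classes in $E_2^{p,0}$, and classes pulled back from the Leray spectral sequence of $\jmath$, which is concentrated in the column $p=0$.

It follows that all differentials of $E'_*$ vanish on the image of $E_*$. In particular, they vanish in every total degree $i$ with $3i<s-3g$, and so no nonzero differential lands in a total degree $i$ with $3i\leq s-3g$. Thus $E_\infty\to E'_\infty$ is an isomorphism in total degree $i$ if $3i<s-3g$, and is injective if $3i=s-3g$. The filtrations are finite, so the same holds for $\Psi^*$.
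\end{proof}

The isomorphism is equivariant, and it descends to quotients without any loss of range.

\begin{corollary}\label{cor:quotient}
Let $G\subseteq S_n$ be a subgroup which preserves $(k_1,\dots,k_n)$. If $3i<s-3g$, then $\Psi$ induces an isomorphism
\[ H^i\bigl((\cS\times F_n)/G;\Z\bigr)\cong H^i(\cH/G;\Z). \]
\end{corollary}

\begin{proof}
The group $G$ acts freely on both spaces. By Theorem \ref{thm:product}, the relative groups $H^p(\Psi)$ vanish for $p\leq i$, and $H^{i+1}(\Psi)$ injects into $H^{i+1}(\cS\times F_n)$. The Cartan--Leray spectral sequence gives $H^p(\Psi/G)=0$ for $p\leq i$, and $H^{i+1}(\Psi/G)=H^{i+1}(\Psi)^G$. The injection of this last group into $H^{i+1}(\cS\times F_n)$ factors through $H^{i+1}((\cS\times F_n)/G)$. The long exact sequence of $\Psi/G$ now gives the claim.
\end{proof}

\subsection{Stability for polynomials}

We return to $X_n$, so that $g=0$ and $s=n$. Let $\alpha_{jl}$ and $\beta_{jl}$ in $H^1(X_n;\Z)$ be the classes of $d\log(x_j-x_l)$ and $d\log(v_j-v_l)$, each divided by $2\pi\sqrt{-1}$. The quotient maps $X_n\to\cH$ and $F_n\to\cS$ are equivariant homotopy equivalences, so Theorem \ref{thm:product} and the K\"unneth formula give the following.

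\begin{corollary}\label{cor:poly}
For $n\geq3i+1$, the map $(x,v)$ induces an isomorphism of $\Z S_n$-modules
\[ H^i(X_n;\Z)\cong\bigoplus_{a+b=i}H^a(F_n;\Z)\otimes H^b(F_n;\Z). \]
In these degrees the cohomology ring is generated by the $\alpha_{jl}$ and $\beta_{jl}$, subject only to the relations \eqref{eq:arnold} for each of the two families. The group $H^i(X_n;\Z)$ is free, and its rank is the coefficient of $t^i$ in $\prod_{j=1}^{n-1}(1+jt)^2$. Its character is given by one character polynomial of degree at most $2i$.
\end{corollary}

For $n\geq3i+1$, we can therefore define $H^i(X_n)\to H^i(X_{n+1})$ by sending each monomial in the $\alpha_{jl}$ and $\beta_{jl}$ to the monomial of the same name.

\begin{theorem}\label{thm:repstable}
The sequence $\{H^i(X_n;\Q)\}$ is uniformly representation stable for $n\geq4$ if $i=1$, and for $n\geq3i+2$ if $i\geq2$. In each case the multiplicities are not stable in any larger range.
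\end{theorem}

\begin{proof}
We use the identification of Corollary \ref{cor:poly}. The maps in the sequence are induced by the square of the map $F_{n+1}\to F_n$ which forgets a point. That map has a section, so they are injective. A monomial of degree $i$ involves at most $2i\leq n$ indices, so their images generate under $S_{n+1}$.

Consider a summand $H^a(F_n)\otimes H^b(F_n)$. If $a$ or $b$ is zero, then its multiplicities are constant for $n\geq3i+1$ by Theorem \ref{thm:hr}. These are the only summands when $i=1$. Suppose now that $a,b\geq1$. Each $V(\mu)_n$ in the stable decomposition of $H^a(F_n)$ already occurs at $n=3a+1$, and so $|\mu|+\mu_1\leq3a+1$. Likewise $|\nu|+\nu_1\leq3b+1$ for each $V(\nu)_n$ in $H^b(F_n)$. By Theorem \ref{thm:bor}, the multiplicities in the tensor product are constant for $n\geq3i+2$.

For sharpness, it suffices to find a $V(\lambda)_n$ with positive stable multiplicity for which $|\lambda|+\lambda_1$ equals the stated bound, since this representation does not exist for smaller $n$. When $i=1$, the span of the $\alpha_{jl}$ contains $V(2)_n$.

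When $i\geq2$, consider the span of the monomials $\alpha_{j_1l_1}\beta_{j_2l_2}\cdots\beta_{j_il_i}$ in which all $2i$ indices are distinct. Up to sign, the distinct monomials are linearly independent, because disjoint pairs form distinct partitions in \eqref{eq:sheaves}. The Frobenius characteristic of their span is therefore
\[ h_2\cdot e_{i-1}[h_2]\cdot h_{n-2i}. \]
The plethysm $e_{i-1}[h_2]$ contains the Schur function of the hook $(i,1^{i-2})$ \cite[\S I.8]{macdonald}. By Pieri's rule, the product with $h_2$ contains that of $\lambda=(i+2,1^{i-2})$. A second application of Pieri's rule shows that the span contains $V(\lambda)_n$ for $n\geq3i+2$. Finally, $|\lambda|+\lambda_1=3i+2$.
\end{proof}

Taking $G=S_n$ in Corollary \ref{cor:quotient} describes the unordered spaces as well. Let $B_n$ be the braid group, and let $m_a(\lambda)$ be the stable multiplicity of $V(\lambda)_n$ in $H^a(F_n;\Q)$.

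\begin{corollary}\label{cor:unordered}
For $n\geq3i+1$, we have $H^i(X_n/S_n;\Z)\cong H^i(B_n\times_{S_n}B_n;\Z)$, and
\[ \dim H^i(X_n/S_n;\Q)=\sum_{a+b=i}\ \sum_\lambda m_a(\lambda)\,m_b(\lambda). \]
\end{corollary}

\begin{proof}
The space $(F_n\times F_n)/S_n$ is aspherical, and its fundamental group is the fiber product. The formula follows by taking invariants in Corollary \ref{cor:poly}, using Theorem \ref{thm:hr} and the self-duality of the $V(\lambda)_n$.
\end{proof}

\subsection{Examples and computations}

\begin{example}
Church and Farb \cite{cf} give the stable decompositions
\begin{align*}
H^1(F_n;\Q)&=V(0)\oplus V(1)\oplus V(2),\\
H^2(F_n;\Q)&=V(1)^{\oplus2}\oplus V(1,1)^{\oplus2}\oplus V(2)^{\oplus2}\oplus V(2,1)^{\oplus2}\oplus V(3)\oplus V(3,1).
\end{align*}
For $n\geq4$, the representation $H^1(X_n;\Q)$ consists of two copies of the first. For $n\geq7$, the representation $H^2(X_n;\Q)$ consists of two copies of the second together with the tensor square of the first. Its multiplicities change once more at $n=8$, where $V(4)$ appears.

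The trivial representation does not occur in $H^a(F_n;\Q)$ for $a\geq2$. So by Corollary \ref{cor:unordered}, the stable Betti numbers of $X_n/S_n$ in degrees $0,1,2,3$ are $1,2,3,8$.
\end{example}

\begin{example}
In genus zero, the stratum is $F_n/\C$ for every choice of the $k_j$. Thus the space of monic polynomials with $n$ ordered critical points of prescribed multiplicities, and with distinct critical values, has the integral cohomology of $F_n\times F_n$ in all degrees less than $s/3$. In this range its cohomology ring does not depend on the multiplicities.
\end{example}

\begin{remark}
The space $X_n$ is homotopy equivalent to a finite cover of $F_n$, so it has no cohomology above degree $n-1$. The product $F_n\times F_n$ has cohomology up to degree $2n-2$. Hence the range in Corollary \ref{cor:poly} has the correct order of growth, although its slope may not be optimal.
\end{remark}

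\begin{thebibliography}{99}

\bibitem{arnold} V. I. Arnol'd, \textit{The cohomology ring of the colored braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem{arnoldproblems} V. I. Arnol'd (ed.), \textit{Arnold's Problems}, Springer and PHASIS, 2004.

\bibitem{banerjee} O. Banerjee, \textit{Cohomology of the space of polynomial maps on $\mathbb{A}^1$ with prescribed ramification}, Adv. Math. \textbf{359} (2020).

\bibitem{bbd} A. Beilinson, J. Bernstein, and P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{bibby} C. Bibby, \textit{Representation stability for the cohomology of arrangements associated to root systems}, J. Algebraic Combin. \textbf{48} (2018), 51--75.

\bibitem{bor} E. Briand, R. Orellana, and M. Rosas, \textit{The stability of the Kronecker product of Schur functions}, J. Algebra \textbf{331} (2011), 11--27.

\bibitem{church} T. Church, \textit{Homological stability for configuration spaces of manifolds}, Invent. Math. \textbf{188} (2012), 465--504.

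\bibitem{cef} T. Church, J. S. Ellenberg, and B. Farb, \textit{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem{cf} T. Church and B. Farb, \textit{Representation theory and homological stability}, Adv. Math. \textbf{245} (2013), 250--314.

\bibitem{evw} J. S. Ellenberg, A. Venkatesh, and C. Westerland, \textit{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016), 729--786.

\bibitem{hr} P. Hersh and V. Reiner, \textit{Representation stability for cohomology of configuration spaces in $\mathbb{R}^d$}, Int. Math. Res. Not. (2017), 1433--1486.

\bibitem{hmw} Z. Himes, J. Miller, and J. C. H. Wilson, \textit{Representation stability for ordered Hurwitz spaces}, preprint.

\bibitem{ll} A. Landesman and I. Levy, \textit{Homological stability for Hurwitz spaces and applications}, preprint.

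\bibitem{looijenga} E. Looijenga, \textit{The complement of the bifurcation variety of a simple singularity}, Invent. Math. \textbf{23} (1974), 105--116.

\bibitem{macdonald} I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{nekrasov} N. A. Nekrasov, \textit{On the cohomology of the complement of the bifurcation diagram of the singularity $A_\mu$}, Funct. Anal. Appl. \textbf{27} (1993).

\bibitem{tosteson} P. Tosteson, \textit{Stable homology of strata of abelian differentials}, arXiv:2603.24563.

\bibitem{totaro} B. Totaro, \textit{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\end{thebibliography}

\end{document}
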